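\documentclass{article}
\usepackage{amssymb}
\usepackage[english]{babel}
\title{A short proof of the fixed point theorem for non-complete $\R$--buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount
\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\renewcommand{\theTheorem}{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Struyve showed in~\cite{Str:11} that a finitely generated bounded group of isometries of an $\R$--building has a fixed point, whether or not the building is metrically complete. His proof relies on the center conjecture for spherical buildings. We give a short proof which does not quote that conjecture. The required center is found by an elementary argument modelled on the proof of Engel's theorem.
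\end{abstract}

\section{Introduction}
The $\R$--buildings go back to the work of Bruhat and Tits on groups over valued fields (\cite{Bru-Tit:72}) and were axiomatized by Tits in~\cite{Tit:86}. They are CAT(0)--spaces but need not be complete, so the Bruhat--Tits fixed point theorem only gives a bounded group a fixed point in the completion. Struyve proved that there is a fixed point in the building itself if the group is finitely generated (\cite[Main Result 1]{Str:11}). This theorem removes the completeness hypothesis from the local-to-global results of~\cite{SST} and~\cite{Sch:26}.

Struyve's proof associates with a point of the completion a convex chamber subcomplex $K$ of a spherical building. If the point is missing from the $\R$--building, then $K$ has no opposite chambers. The difficult step is to find a simplex of $K$ stabilized by the group, and for this he appeals to the center conjecture. That conjecture was proved type by type by M\"uhlherr and Tits (\cite{Muh-Tit:06}), Leeb and Ramos-Cuevas (\cite{Lee-Ram:11}) and Ramos-Cuevas (\cite{Ram:13}). For chamber subcomplexes, the simplest proof known to us is that of M\"uhlherr and Weiss (\cite{Muh-Wei:13}). It works with root groups, and depends on results of Timmesfeld and of Balser and Lytchak (\cite{Bal-Lyt:05}).

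We find the simplex directly. Call the center of a half-apartment a pole. The poles of $K$ without an opposite in $K$ behave like the root spaces of a nilpotent Lie algebra. Imitating the proof of Engel's theorem, we show that they are all positive with respect to a single chamber (Proposition~\ref{engel}). The Bruhat--Tits theorem then gives the simplex. All crystallographic types are handled at once, and the dihedral types take a few more lines. We also define $K$ metrically. This makes its convexity immediate, and the estimates on sectors in~\cite[Section 4]{Str:11} are no longer needed.

The outer frame of the proof is Struyve's: one passes to a complete building (an idea he credits to Kramer), takes a maximal stabilized simplex, and uses finite generation at the very end. The closest earlier work on the inner step is~\cite{Muh-Wei:13}, from which the focus on poles is taken. Points without opposites already play a role in~\cite{Muh-Tit:06} and~\cite{Lee-Ram:11}. Apart from basic facts on buildings and CAT(0)--spaces, we quote three general results, Theorems~\ref{reduce}, \ref{tits} and~\ref{ultra}; the original proof uses all three as well. The completeness criterion in terms of wall trees in~\cite{Str:11} does not involve the center conjecture and is not treated here.

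\section{Preliminaries}
\subsection{$\R$--buildings}
\subsubsection{Definition}
Let $\overline{W}$ be a finite reflection group of a Euclidean vector space $V$, and let $W$ be the group generated by $\overline{W}$ and all translations. An \emph{$\R$--building} of type $\overline{W}$ is a metric space $(\Lambda,\dd)$ with an atlas of isometric embeddings $V\to\Lambda$, the \emph{charts}. The images of $V$, of the half-spaces bounded by reflection hyperplanes, and of the closed Weyl chambers are the \emph{apartments}, \emph{half-apartments} and \emph{sectors}. The axioms are as follows.
\begin{itemize}
\item[(A1)] The atlas is stable under precomposition with $W$.
\item[(A2)] The transition map between two charts has a closed convex domain and extends to an element of $W$.
\item[(A3)] Every pair of points is contained in an apartment.
\item[(A4)] For every pair of sectors, some apartment contains a subsector of each.
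\item[(A5)] Three apartments meeting pairwise in half-apartments have a common point.
\end{itemize}

\subsubsection{Global and local structure}
Spherical buildings are allowed to be weak unless we call them thick. The following facts can be found in~\cite[Section 1]{Par:00}.
\begin{itemize}
\item[(B1)] Sectors at finite Hausdorff distance share a subsector. The classes of this relation are the chambers of a spherical building $\Lambda_\infty$. Each chamber $C$ of $\Lambda_\infty$ has exactly one representative $C_\alpha$ based at a given point $\alpha$.
\item[(B2)] The germs of sectors based at $\alpha$ are the chambers of a spherical building $\Lambda_\alpha$ of type $\overline{W}$. Any two of them lie in an apartment of $\Lambda$. The points of $\Lambda_\alpha$ are the \emph{directions} at $\alpha$, that is, the germs of segments starting at $\alpha$, and their distance is the angle.
\item[(B3)] Two sectors based at $\alpha$ with opposite germs lie in a common apartment.
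\end{itemize}

\subsubsection{Thick reduction and ultralimits}
\begin{thm}[\cite{Kle-Lee:97}, Section 4.9; \cite{Sch-Wen}; see \cite{Kra:12}, Sections 2 and 4]\label{reduce}
Every $\R$--building is isometric to a product $\R^k\times\Lambda_0$, where $\Lambda_0$ is an $\R$--building with maximal atlas and thick building at infinity. Isometries of the product act factor by factor, and isometries of $\Lambda_0$ map sectors to sectors.
\end{thm}

\begin{thm}[\cite{Tit:77}]\label{tits}
The type of a thick spherical building has no irreducible factor $\mathsf{H}_3$ or $\mathsf{H}_4$.
\end{thm}

The next result is due to Kleiner and Leeb, who work with complete buildings. The treatment of Schwer and Struyve does not assume completeness.

\begin{thm}[\cite{Kle-Lee:97}, Theorem 5.1.1; \cite{Sch-Str:12}, Section 6.1]\label{ultra}
Let $\Lambda'$ be the ultralimit of a constant sequence of pointed $\R$--buildings $\Lambda$ along a non-principal ultrafilter. Then $\Lambda'$, with the ultralimits of charts as its atlas, is a metrically complete $\R$--building of the same type as $\Lambda$.
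\end{thm}

Constant sequences embed $\Lambda$ isometrically in $\Lambda'$, and turn charts into charts. A group of isometries of $\Lambda$ acts termwise on $\Lambda'$. If it maps sectors to sectors in $\Lambda$, it also does so in $\Lambda'$.

\subsection{CAT(0)--spaces}
We refer to~\cite{Bri-Hae:99} for CAT(0)--spaces, of which $\R$--buildings are examples. If $r$ and $r'$ are parallel unit speed rays in such a space, then $\dd(r(t),r'(t))$ is convex and bounded, hence non-increasing. A group of isometries is \emph{bounded} if it has a bounded orbit.

\begin{thm}[\cite{Bru-Tit:72}, Section 3.2]\label{bt}
Every bounded group of isometries of a complete CAT(0)--space has a fixed point.
\end{thm}

We also need the following well-known fact.

\begin{lemma}\label{chain}
In a complete CAT(0)--space, a chain of non-empty bounded closed convex sets $Z_i$ has non-empty intersection.
\end{lemma}
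\proof
Let $p_i$ be the point of $Z_i$ nearest to a base point $o$. If $Z_j\subset Z_i$, then $\dd(p_i,p_j)^2\leq \dd(o,p_j)^2-\dd(o,p_i)^2$. The numbers $\dd(o,p_i)$ are therefore monotone, and they are eventually bounded. So $(p_i)$ is a Cauchy net, and its limit lies in every $Z_i$.
\qed

\subsection{Convex sets in spherical buildings}
For the standard facts in this subsection, see~\cite{Abr-Bro:08} and~\cite[Section 3]{Kle-Lee:97}. Assume that $\overline{W}$ fixes no non-zero vector. The \emph{roots} are the unit normals of its reflection hyperplanes, and $s_a$ is the reflection in the root $a$. Fix a fundamental chamber; it determines the positive, negative and simple roots. If $a$ is simple, then $s_a$ permutes the positive roots different from $a$.

Choose $v\in V$ with $\<v,a\>\geq 1$ for all positive roots $a$, and call $\<v,b\>$ the \emph{height} of a root $b$. If $a$ is positive and $\<a,b\><0$, then
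$$s_ab=b-2\<a,b\>a$$
is a positive combination of $a$ and $b$, and is higher than $b$.

Let $\Delta$ be a spherical building of type $\overline{W}$, with its complete CAT(1) metric. We write $\<x,y\>$ for the cosine of the distance between $x$ and $y$. Points at distance $\pi$ are \emph{opposite}; two other points are joined by a unique arc $[x,y]$. A subset is \emph{convex} if it contains the arcs between its points. A \emph{chamber subcomplex} is a non-empty union of closed chambers; it is a closed set. An \emph{automorphism} is an isometry which permutes the chambers.
\begin{itemize}
\item[(S1)] For each chamber $c$ there is a $1$--Lipschitz \emph{retraction} $\rho_c$ from $\Delta$ to the unit sphere of $V$. It maps $c$ onto the fundamental chamber and is an isometry on every apartment containing $c$. The $\overline{W}$--orbit of $\rho_c(y)$ does not depend on $c$. If $c'\neq c$ is $s$--adjacent to $c$, then $\rho_{c'}(y)\in\{\rho_c(y),s\rho_c(y)\}$, and $\rho_{c'}(y)=s\rho_c(y)$ if $c$, $c'$ and $y$ lie in one apartment.
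\item[(S2)] The endpoints of a local geodesic of length $\pi$ are opposite.
\item[(S3)] Let $K$ be a convex chamber subcomplex. If an apartment $A$ contains a chamber of $K$, then $K\cap A$ is an intersection of half-apartments of $A$. For each simplex $\sigma$ of $K$, the chambers of $K$ containing $\sigma$ form a convex chamber subcomplex of the residue of $\sigma$.
\item[(S4)] The gallery distance $\dist(c,d)$ counts the walls separating $c$ and $d$ in a common apartment. In an apartment containing a simplex $\sigma$ and a chamber $c$, the \emph{projection} $\proj_\sigma c$ is the chamber containing $\sigma$ which no wall through $\sigma$ separates from $c$. For every chamber $e$ containing $\sigma$,
$$\dist(e,c)=\dist(e,\proj_\sigma c)+\dist(\proj_\sigma c,c).$$
If $\sigma$ and $c$ lie in $K$, then so does $\proj_\sigma c$, by (S3).
\end{itemize}

A \emph{pole} is a point $y\in\Delta$ such that $\rho_c(y)$ is a root. Equivalently, all points of some panel have distance $\pi/2$ from $y$; so automorphisms permute the poles. A pole $y$ is \emph{positive at $c$} if $\rho_c(y)$ is a positive root.

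\section{Main result}
In the following statement there is no restriction on the type, the thickness or the atlas of the building, and the isometries need not preserve the atlas.

\begin{Theorem}
Let $\Lambda$ be an $\R$--building, not necessarily metrically complete. Then every finitely generated bounded group of isometries of $\Lambda$ fixes a point of $\Lambda$.
\end{Theorem}

\section{Useful lemmas}
\subsection{Poles without opposites}
In this subsection $\Delta$ is a non-empty spherical building whose type $\overline{W}$ has no factor $\mathsf{H}_3$ or $\mathsf{H}_4$. Each irreducible factor of $\overline{W}$ is then crystallographic or of rank two. Let $K$ be a convex chamber subcomplex of $\Delta$ which contains no pair of opposite chambers. Let $Y$ be the set of poles in $K$ which are not opposite to any point of $K$.

\begin{lemma}\label{nonempty}
The set $Y$ is non-empty.
\end{lemma}
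\proof
Take chambers $c,d$ of $K$ at maximal gallery distance. Identify an apartment $A$ containing them with the unit sphere by means of $\rho_c$. Let $R$ be the set of roots $a$ such that $\<a,\cdot\>\geq0$ on $c\cup d$. These roots are positive, and $R$ is non-empty because $c$ and $d$ are not opposite. Choose $b\in R$ of maximal height. Then $\<a,b\>\geq0$ for all $a\in R$, as otherwise $s_ab$ would be a higher element of $R$. By (S3), the pole $b$ lies in $K$.

Suppose that $b'\in K$ is opposite to $b$. Let $\sigma$ and $\sigma'$ be the smallest simplices containing $b$ and $b'$, and let $N$ be the number of walls of $A$ not containing $b$. The chambers
$$c_1=\proj_\sigma c,\qquad d_1=\proj_\sigma d,\qquad d_2=\proj_{\sigma'}d_1$$
lie in $K$. In an apartment containing $d_1$ and $\sigma'$, the walls separating $d_1$ from $d_2$ are exactly those not containing $b$. Hence $d_1=\proj_\sigma d_2$, and (S4) gives
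$$\dist(c_1,d_2)=\dist(c_1,d_1)+N.$$
Of the walls of $A$ separating $c$ from $d$, exactly $\dist(c_1,d_1)$ contain $b$. At most $N-1$ do not, since the wall $b^\perp$ neither contains $b$ nor separates $c$ from $d$. So $\dist(c,d)<\dist(c_1,d_2)$, against the choice of $c$ and $d$. Thus $b\in Y$.
\qed

\begin{lemma}\label{closed}
If $y,y'\in Y$, then every pole on the arc $[y,y']$ lies in $Y$.
\end{lemma}
\proof
The arc exists and lies in $K$. Suppose that an interior point $u$ of it has an opposite $u'\in K$. Take $w\neq u$ on $[u,y']$ such that $[u,w]$ lies in one chamber. In an apartment containing this chamber and $u'$, the arc $[w,u']$ prolongs $[u,w]$ to half a great circle. So $[y,w]\cup[w,u']$ is a local geodesic in $K$ of length greater than $\pi$. By (S2), $y$ has an opposite in $K$, a contradiction.
\qed

\begin{lemma}\label{step}
Let $c$ be a chamber of $K$ and let $y,y'\in Y$. Suppose that $b=\rho_c(y)$ is negative, that $a=\rho_c(y')$ is simple, and that $\<a,b\><0$. Then $s_ab$ is negative, and $s_ab=\rho_c(y'')$ for some $y''\in Y$.
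\end{lemma}
\proof
The points $y$ and $y'$ are not opposite and $\rho_c$ is $1$--Lipschitz, so
$$-1<\<y,y'\>\leq\<a,b\><0.$$
Hence $b\neq-a$, and $s_ab$ is negative. Moreover, $a$ and $b$ belong to the same irreducible factor of $\overline{W}$.

Assume first that this factor is crystallographic. In a crystallographic root system, consider two non-proportional roots at an obtuse angle $\theta$. The product of their two Cartan integers is $4\cos^2\theta\in\{1,2,3\}$, so one of these integers is $-1$. Therefore $4\cos^2\theta$ is the ratio of the larger to the smaller squared length, and $\theta$ depends only on the $\overline{W}$--orbits of the two roots. In an apartment containing $y$ and $y'$, these poles appear as roots in the orbits of $b$ and $a$. It follows that $\<y,y'\>=\<a,b\>$. So $\rho_c$ maps $[y,y']$ isometrically onto $[b,a]$. The latter arc contains $s_ab$, whose preimage $y''$ on $[y,y']$ lies in $Y$ by Lemma~\ref{closed}.

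Now assume that the factor has rank two; we show that this cannot happen. The roots of the factor lie on a great circle. Let $x$ be the point of $c$ such that $\rho_c(x)$ lies on this circle and is orthogonal to $a$. The arc from $a$ to $\rho_c(x)$ has length $\pi/2$, and its last part lies in the fundamental chamber. Because $\<a,b\><0$ and $b$ is negative, the arc from $\rho_c(x)$ to $b$ continues in the same direction and has length in $[\pi/2,\pi)$. Consider the path $[y',x]\cup[x,y]$ in $K$. Near $x$ it lies in an apartment containing $c$ and $y$, so it is a local geodesic. Its length is at least $\pi$, and (S2) contradicts $y'\in Y$.
\qed

\begin{prop}\label{engel}
There is a chamber of $K$ at which all elements of $Y$ are positive. Every group of automorphisms of $\Delta$ preserving $K$ stabilizes a non-empty simplex of $K$.
\end{prop}
\proof
The Euclidean cone over $\Delta$ is a complete CAT(0)--space, in which the cone $\widehat{K}$ over $K$ is closed and convex. Extend $\<\cdot,\cdot\>$ and the maps $\rho_c$ homogeneously to the cone. For $y\in\Delta$, the function $\<\cdot,y\>$ is minus a Busemann function, so it is continuous and concave. For $X\subset Y$, the set
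$$Z(X)=\{z\in\widehat{K} : |z|\leq|v| \mbox{ and } \<z,y\>\geq1 \mbox{ for all } y\in X\}$$
is therefore bounded, closed and convex.

Call $X$ \emph{positive} if its elements are all positive at one chamber of $K$. This is equivalent to $Z(X)\neq\emptyset$. Indeed, if $X$ is positive at $c$, then the point over $c$ which $\rho_c$ maps to $v$ lies in $Z(X)$. Conversely, if $z\in Z(X)$ lies over the chamber $c$ of $K$, then $\<\rho_c(z),\rho_c(y)\>=\<z,y\>>0$ for all $y\in X$, so $X$ is positive at $c$. By Lemma~\ref{chain} and Zorn's lemma, $Y$ has a maximal positive subset $X$.

Suppose that $X\neq Y$. Consider the pairs $(c,y)$, where $c$ is a chamber of $K$ at which $X$ is positive and $y\in Y\setminus X$. Choose one for which the root $b=\rho_c(y)$ has maximal height. By the maximality of $X$, this root is negative. So $-b$ is a non-negative combination of simple roots, and some simple root $a$ satisfies $\<a,b\><0$. We will find a pair whose root is the higher root $s_ab$.

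If $a=\rho_c(y')$ for some $y'\in X$, take $y''$ as in Lemma~\ref{step}. It is not positive at $c$, so $y''\notin X$, and $(c,y'')$ is the required pair.

Otherwise, take an apartment $A$ containing $c$ and $y$, and let $c'$ be the chamber of $A$ that is $s_a$--adjacent to $c$. A half-apartment of $A$ containing $c$ and $y$ is defined by a positive root different from $a$, so it contains $c'$. By (S3), $c'$ lies in $K$. The set $\rho_c(X)$ consists of positive roots different from $a$, so $X$ is positive at $c'$ by (S1). As $\rho_{c'}(y)=s_ab$, the pair $(c',y)$ is as required.

Both cases contradict the choice of $(c,y)$. Hence $X=Y$, which is the first assertion. A group of automorphisms preserving $K$ also preserves $Y$, and so acts on the non-empty set $Z(Y)$. By Theorem~\ref{bt} it fixes a point of $Z(Y)$. By Lemma~\ref{nonempty} this point is not the apex of the cone. It thus determines a fixed point of $K$, and the smallest simplex containing that point is stabilized.
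\qed

\subsection{Directions in the completion}
Let $\Lambda$ be an $\R$--building, and let $\overline{\Lambda}$ be its closure in the complete $\R$--building $\Lambda'$ of Theorem~\ref{ultra}. By (A3), $\Lambda$ is convex in $\Lambda'$, and hence so is $\overline{\Lambda}$. For $\alpha\in\overline{\Lambda}$, let $K_\alpha\subset\Lambda'_\alpha$ be the set of directions of the segments from $\alpha$ to other points of $\overline{\Lambda}$. For a chamber $C$ of $\Lambda_\infty$, the sector $C_\alpha$ is taken in $\Lambda'$.

\begin{lemma}\label{directions}
For each chamber $C$ of $\Lambda_\infty$, the sector $C_\alpha$ lies in $\overline{\Lambda}$. The set $K_\alpha$ is the union of the germs of these sectors, and is a convex chamber subcomplex of $\Lambda'_\alpha$.
\end{lemma}
\proof
Let $\beta\in\Lambda$. By (B1), each ray from $\alpha$ in $C_\alpha$ is parallel to a ray from $\beta$ in $C_\beta\subset\Lambda$, and conversely. Two such rays stay within distance $\dd(\alpha,\beta)$ of each other. Letting $\beta$ tend to $\alpha$ gives $C_\alpha\subset\overline{\Lambda}$. So the union $L$ of the germs is contained in $K_\alpha$.

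Now let $\gamma\in\overline{\Lambda}$ be different from $\alpha$. Choose distinct points $\beta,\beta'\in\Lambda$ within $\varepsilon$ of $\alpha$ and $\gamma$ respectively. By (A3), the segment $[\beta,\beta']$ extends to a ray in some sector $C_\beta$ of $\Lambda$. The parallel ray from $\alpha$ has its direction in $L$ and passes within $2\varepsilon$ of $\gamma$. Its angle with $[\alpha,\gamma]$ therefore tends to $0$ with $\varepsilon$. As $L$ is closed, we obtain $K_\alpha=L$.

Finally, by (B2), any two directions in $K_\alpha$ are represented by segments in $\Sigma\cap\overline{\Lambda}$ for some apartment $\Sigma$ of $\Lambda'$. This intersection is convex, so it contains the triangle spanned by the two segments. Hence $K_\alpha$ is convex.
\qed

\begin{lemma}\label{inside}
If $K_\alpha$ contains two opposite chambers, then $\alpha\in\Lambda$.
\end{lemma}
\proof
By Lemma~\ref{directions}, the two chambers are the germs of sectors $C_\alpha$ and $D_\alpha$ with $C,D$ in $\Lambda_\infty$. By (B3), these are opposite sectors of an apartment $\Sigma'$ of $\Lambda'$. By (A4) and (B1), some apartment $\Sigma$ of $\Lambda$ contains a subsector of each. The convex hull of these two subsectors is all of $\Sigma'$. So $\alpha\in\Sigma'\subset\Sigma\subset\Lambda$.
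\qed

\section{Proof of the main result}
Let $G$ be a finitely generated bounded group of isometries of $\Lambda$. Decompose $\Lambda$ as in Theorem~\ref{reduce}. The group fixes a point of the factor $\R^k$ by Theorem~\ref{bt}, so it suffices to treat the factor $\Lambda_0$, which we may suppose is not a point. We thus assume that $\Lambda_\infty$ is thick and that $G$ maps sectors to sectors. By Theorem~\ref{tits}, the type of $\Lambda$ has no factor $\mathsf{H}_3$ or $\mathsf{H}_4$. The same then holds for the types of the buildings $\Lambda'_\alpha$ and of all their residues.

By Theorem~\ref{bt}, $G$ fixes a point $\alpha\in\overline{\Lambda}$. It acts on $\Lambda'_\alpha$ by automorphisms and preserves $K_\alpha$. Let $\sigma$ be a maximal simplex of $K_\alpha$ stabilized by $G$, possibly the empty one. Then $K_\alpha$ has chambers $c$ and $d$ which contain $\sigma$ and are opposite in the residue of $\sigma$. (If $\sigma$ is a chamber, take $c=d=\sigma$.) Indeed, if there were none, then (S3) and Proposition~\ref{engel}, applied in this residue, would give a larger stabilized simplex.

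Choose an apartment $\Sigma$ of $\Lambda'$ containing the germs $c$ and $d$. Regard it as a vector space with origin $\alpha$, and regard $c$, $d$ and $\sigma$ as cones in it. Let $u$ be the sum of the unit vectors on the edges of $\sigma$, so that $u=0$ if $\sigma$ is empty. The direction of $u$, if $u\neq0$, is fixed by $G$. Hence each element of $G$ fixes $tu$ for all sufficiently small $t>0$. As $G$ is finitely generated, the point $\beta=tu$ is fixed by all of $G$ once $t$ is small enough.

It remains to see that $\beta\in\Lambda$ for small $t$. The cones $c$ and $d$ lie on opposite sides of every wall containing $u$, and on the same side as $u$ of every other wall through the origin. So if $w$ is a short vector in the interior of $c$, then $u+w$ is interior to $c$ and $u-w$ is interior to $d$. By Lemma~\ref{directions}, all points of $c\cup d$ near the origin belong to $\overline{\Lambda}$. For small $t$, the points $t(u+w)$ and $t(u-w)$ are therefore interior points of the convex subset $\Sigma\cap\overline{\Lambda}$ of $\Sigma$, and so is their midpoint $\beta$. Then $K_\beta$ contains a whole apartment, and Lemma~\ref{inside} gives $\beta\in\Lambda$.
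\qed

\begin{rem} \em
Theorem~\ref{tits} serves only to make Lemma~\ref{step} available. For the types $\mathsf{H}_3$ and $\mathsf{H}_4$, the orbits of two roots do not determine the obtuse angle between them, and our proof of that lemma does not apply. The main result covers $\R$--buildings of these types through Theorem~\ref{reduce}, which replaces their Weyl group by a smaller one.
\end{rem}

\end{document}
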